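\documentclass[oneside]{amsart}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CP}{\mathbb{P}^{2}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{On the Degree of Algebraic Leaves of Foliations of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pereira proved that the degree of a rational first integral of a foliation of general type on $\CP$ is bounded in terms of the degree and the plurigenera of the foliation and the genus of its generic leaf. We deduce this from a single pluricanonical section vanishing on a line. The same section, together with a count of Milnor numbers, gives his theorem on invariant curves. Both bounds come out explicit and linear in the genus.
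\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e \cite{Po} asked how to recognize the foliations of the complex projective plane that have a rational first integral, and reduced the question to bounding the degree of the generic leaf. Cerveau and Lins Neto \cite{CL} and Carnicer \cite{Ca} bounded the degree of invariant curves under hypotheses on the singularities. The examples of Lins Neto \cite{LN} show that in general the degree of the foliation and the analytic types of its singularities do not suffice.

Pereira \cite{Pe} brought to the problem the plurigenera $P_m(\F)$, birational invariants due to Mendes \cite{Me} and McQuillan \cite{Mc}. For foliations of general type he bounded the degree of a first integral by a function of the degree, the plurigenera and the genus of the generic leaf. Our purpose is to give a simpler proof of his theorem, in the following form.

\begin{theorem}\label{first}
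Let $\F$ be a foliation of general type and degree $d$ on $\CP$, and let $m$ be the least positive integer with $P_m(\F)>md$. If $\F$ has a meromorphic first integral and its generic leaf has geometric genus $g$, then the degree of the first integral is at most
\[
 m(2g-2).
\]
\end{theorem}

The same argument, with one additional lemma, proves the second theorem of \cite{Pe}, where no first integral is assumed.

\begin{theorem}\label{second}
Let $\F$ be a foliation of general type and degree $d$ on $\CP$, and define $m$ as above. Every irreducible invariant algebraic curve of geometric genus $g$ has degree at most
\[
 2m(g+d^2+d).
\]
\end{theorem}

The method of \cite{Pe} is to find a pluricanonical section that vanishes on the unknown leaf. One passes to a fibration, uses the fact that fibrations of general type have genus at least two, and compares the plurigenera of $\F$ with those of the leaf, computed by Riemann--Roch. The resulting section, whose weight depends on $g$, is then pushed down to the plane.

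We ask instead for a section that vanishes on a \emph{line}. On a generic leaf it is a holomorphic $m$-differential, so it has $m(2g-2)$ zeros, and among them are the points where the leaf meets the line. This needs neither the fibration nor Riemann--Roch, and $g\ge 2$ becomes a consequence. The weight does not depend on $g$, and one section serves for all invariant curves.

For Theorem \ref{second}, the proof in \cite{Pe} also relies on uniform bounds for the length of a partial reduction of singularities and for the saddle-nodes that appear in it. These are stated there without proof. We avoid both, by exhibiting an integer that does not increase under blow-up.

The tools are classical. Our section is produced as in the usual proof of Kodaira's lemma \cite[Proposition 2.2.6]{La}. The use of a differential vanishing on an ample divisor to bound degree by genus goes back to Bogomolov \cite{Bo}. The reduction of Theorem \ref{second} to a bound for a sum of indices is Pereira's. Following Milnor numbers through blow-ups is a standard technique, see \cite{MM,He}.

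Later work of Pereira and Svaldi \cite{PS}, Spicer and Svaldi \cite{SS} and Vassiliadis \cite{Va} removes the plurigenera from the bound for first integrals, and the bound in \cite{Va} is explicit and linear in $g$. These stronger statements depend on effective results for adjoint linear series, and we do not reprove them.

\section{Reduced foliations and their plurigenera}\label{basic}

We fix the terminology, referring to \cite[Chapters 1, 2 and 9]{Br} for the standard facts recalled here.

A foliation $\F$ on a smooth projective surface $S$ is a line bundle $T\F$ with a morphism $T\F\to TS$ that vanishes at finitely many points, the \emph{singularities}. Its \emph{canonical bundle} $K_\F$ is the dual of $T\F$. A foliation of degree $d$ on $\CP$ has $K_\F=\mathcal O(d-1)$. An irreducible invariant curve $C$ that contains no singularity is smooth and satisfies $T\F|_C=TC$. Hence, if $g$ is its genus,
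\begin{equation}\label{leaf}
 K_\F\cdot C=2g-2 .
\end{equation}

A singularity is \emph{reduced} if the linear part of a local generating vector field has eigenvalues $\lambda_1\neq0$ and $\lambda_2$ with $\lambda_2/\lambda_1\notin\mathbb Q_{>0}$. Such a point lies on at most two \emph{separatrices} (irreducible germs of invariant curves), and they are smooth. By Seidenberg's theorem, finitely many blow-ups at singular points make all singularities reduced.

From now on $\F$ is a foliation of degree $d$ on $\CP$, $\sigma\colon S\to\CP$ is such a sequence of blow-ups, and $\G$ is the reduced foliation induced on $S$. The strict transform of a plane curve $C$ is written $\ov C$.

\begin{definition}
The \emph{plurigenera} of $\F$ are the integers $P_m(\F)=h^0(S,K_\G^{\otimes m})$. The foliation is of \emph{general type} if $\limsup_{m\to\infty}\log P_m(\F)/\log m=2$.
\end{definition}

As in the proofs of \cite{Pe}, the plurigenera are computed on the reduced model. They do not depend on the choice of that model \cite{Me}. For a foliation of general type they grow faster than linearly along a subsequence, so the integer $m$ of the theorems exists. It depends only on $d$ and the plurigenera.

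A meromorphic first integral on $\CP$ is rational. By Stein factorization it can be chosen so that the generic curve of its pencil is irreducible, and every other first integral is then a rational function of this one. As usual, the \emph{degree of the first integral} refers to this choice. It is the degree of the generic leaf.

\section{The degree of a first integral}\label{integral}

\begin{proof}[Proof of Theorem \ref{first}]
Take a line $L$ that avoids the singularities of $\F$. Since $\sigma$ is an isomorphism near $L$, we may view $L$ as a curve in $S$, and $K_\G\cdot L=d-1$. As $P_m(\F)>md$, some nonzero section $s$ of $K_\G^{\otimes m}$ vanishes at $md$ distinct points of $L$. This bundle has degree $md-m<md$ on $L$, so $s$ vanishes on all of $L$:
\begin{equation}\label{key}
 \operatorname{div}(s)=L+R,\qquad R\ge 0 .
\end{equation}

Let $C$ be the closure of a generic leaf. There are only finitely many components of $R$ and finitely many separatrices at the singularities of $\G$. Hence $\ov C$ is not a component of $R$ and contains no singularity of $\G$. By \eqref{leaf},
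\[
 \deg C=L\cdot\ov C\le (L+R)\cdot \ov C=m\,K_\G\cdot\ov C=m(2g-2).\qedhere
\]
\end{proof}

Pereira also expresses his bounds through one invariant, the \emph{height}. This is the least $h>0$ such that $K_\G^{\otimes h}$ has three algebraically independent sections. His count of monomials applies here as well.

\begin{corollary}\label{height}
If $\F$ is of general type and has height $h$, then $m\le 2h^2d$. In particular, the first integral in Theorem \ref{first} has degree at most $4h^2d(g-1)$.
\end{corollary}

\begin{proof}
Intersecting \eqref{key} with $L$ gives $m(d-1)\ge1$, so $k=2hd$ is positive. The monomials of degree $k$ in the three sections are linearly independent. Therefore $P_{hk}(\F)\ge\binom{k+2}{2}>k^2/2=hk\cdot d$, and $m\le hk$.
\end{proof}

\section{The degree of an invariant curve}

The construction of \eqref{key} did not use the first integral. The one new point in Theorem \ref{second} is that $\ov C$ may pass through singularities of $\G$, which adds a term to \eqref{leaf}.

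Let $X=a\,\partial_x+b\,\partial_y$ generate a foliation near a singularity $p$. Write $\mu_p=\dim\mathcal O_p/(a,b)\ge1$ for the Milnor number and $\nu\geq1$ for the order of $X$ at $p$. The \emph{index} of a smooth separatrix $\Sigma$ is the order of vanishing of $X|_\Sigma$ at $p$, a positive integer. We use three standard facts, see \cite[Chapters 1 and 2]{Br} and \cite{MM}.

\begin{enumerate}
\item[(a)] The Milnor numbers of a foliation of degree $d$ on $\CP$ add up to $d^2+d+1$.
\item[(b)] Let $\pi$ be the blow-up of $p$ and $E$ its exceptional curve. Put $l=\nu$ if $E$ is invariant and $l=\nu+1$ otherwise. The canonical bundle changes from $K$ to $\pi^*K-(l-1)E$, and the singularities $q$ on $E$ satisfy
\[
 \sum_{q}\mu_q=\mu_p+1-l(l-1).
\]
\item[(c)] At a reduced singularity the indices of the separatrices add up to at most $\mu_p+1$. More precisely, if both eigenvalues are nonzero, each index is $1$. At a saddle-node the strong separatrix has index $1$ and the weak one, if it exists, has index $\mu_p$.
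\end{enumerate}

Let $C$ be an irreducible invariant curve of geometric genus $g$, and let $\varphi\colon N\to\ov C$ be the normalization. All branches of $\ov C$ are smooth, so $T\G\to TS$ induces a nonzero morphism $\varphi^*T\G\to TN$. Its number of zeros, denoted $Z(\G,\ov C)$, is the sum of the indices of the branches of $\ov C$ at the singularities of $\G$. Taking degrees gives the familiar formula (compare \cite{CL})
\begin{equation}\label{index}
 K_\G\cdot\ov C=2g-2+Z(\G,\ov C).
\end{equation}

\begin{lemma}\label{count}
$Z(\G,\ov C)\le 2(d^2+d+1)$.
\end{lemma}

\begin{proof}
On each surface in the sequence of blow-ups $\sigma$, give every singularity $p$ the weight
\[
 w_p=\mu_p+1-e_p ,
\]
where $e_p$ is the number of invariant exceptional curves through $p$. The exceptional divisor has simple normal crossings, so $e_p\le2$.

On $\CP$ the total weight is at most $2(d^2+d+1)$, by (a). On $S$, the $e_p$ invariant exceptional curves through $p$ are separatrices that do not belong to $\ov C$, each of index at least $1$. By (c), the branches of $\ov C$ at $p$ contribute at most $w_p$ to $Z(\G,\ov C)$; in particular $w_p\ge0$, even when there are no such branches. It remains to show that blowing up a singularity $p$ does not increase the total weight. Let $k$ be the number of singularities $q$ on the new exceptional curve $E$.

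Suppose that $E$ is invariant. The strict transforms of the $e_p$ invariant exceptional curves through $p$ meet $E$ at singular points, because two invariant curves cannot cross at a regular point. So $\sum e_q=k+e_p$, and (b) gives
\[
 \sum w_q=\sum\mu_q-e_p\le\mu_p+1-e_p=w_p .
\]

Suppose that $E$ is not invariant. Then the lowest homogeneous part of $X$ is $H(x,y)(x\,\partial_x+y\,\partial_y)$, with $H$ of degree $\nu-1$. In the chart $y=tx$ the new foliation is generated by $x^{-\nu}X$, whose $\partial_x$-component along $E$ is $H(1,t)$. The other chart is symmetric. Hence the singularities on $E$ are among the zeros of $H$, and $k\le\nu-1$. Now (b) gives
\[
 \sum w_q\le\sum\mu_q+\nu-1=\mu_p-\nu^2\le\mu_p-1\le w_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Take $L$ and $R$ as in \eqref{key}. If $\ov C$ is a component of $R$, then $\deg C=L\cdot\ov C\le L\cdot R<md$, because $L$ meets every curve of $S$ nonnegatively. Otherwise, by \eqref{index} and Lemma \ref{count},
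\[
 \deg C\le(L+R)\cdot\ov C=m\bigl(2g-2+Z(\G,\ov C)\bigr)\le 2m(g+d^2+d).\qedhere
\]
\end{proof}

Combining this with Corollary \ref{height} gives the version in terms of the height.

\begin{corollary}
If $\F$ is of general type and has height $h$, then its irreducible invariant curves of geometric genus $g$ have degree at most $4h^2d(g+d^2+d)$.
\end{corollary}

\section{Two Examples}

\begin{example}\label{few}
Suppose that all singularities of $\F$ have invertible linear part, and that $\delta$ of them are dicritical, that is, produce a non-invariant exceptional curve. In the minimal reduction every centre has $\nu=1$. Over each dicritical point exactly one exceptional curve, the last, is not invariant. By (b), $K_\G$ is $\sigma^*\mathcal O(d-1)$ minus the sum of these $\delta$ curves. Hence every form of degree $d-1$ vanishing at the dicritical points gives a section of $K_\G$, and
\[
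 P_1(\F)\ge \frac{d(d+1)}{2}-\delta .
\]
If $\delta<d(d-1)/2$, then $P_1(\F)>d$. In that case \eqref{key} holds with $m=1$, so $P_n(\F)\ge\binom{n+2}{2}$ for all $n$ and $\F$ is of general type. A first integral, if there is one, has degree at most $2g-2$.
\end{example}

\begin{example}
Linear growth in $g$ is the best possible. By (b), $\sigma^*K_\F-K_\G$ is an effective exceptional divisor, so \eqref{leaf} gives $2g-2\le(d-1)\deg C$ for the generic leaf. In the situation of Theorem \ref{first} we therefore have
\[
 \frac{2g-2}{d-1}\le\deg C\le m(2g-2).
\]
Lins Neto \cite{LN}, see also \cite[Example 4]{Pe}, constructed families of foliations of degree $3r+1$ whose singularities have invertible linear part, with $\delta=3r^2+6r+3$. Each family contains members with first integrals of arbitrarily large degree. For $r\ge4$, Example \ref{few} gives $m=1$. So $g$ is unbounded while $d$ and $m$ stay fixed.
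\end{example}

\end{document}
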